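\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,margin=2.75truecm]{geometry}

\DeclareMathOperator{\diam}{diam}
\def\eps{\varepsilon}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\title[Eigenvalue and torsional rigidity of convex sets]{On principal eigenvalue and torsional rigidity of convex sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg, Buttazzo and Pratelli showed that, among convex sets of given measure, $\lambda(\O)T^q(\O)$ has a maximiser if $q>1$ and a minimiser if $0<q<1$, and they solved the case $q=1$ for thin convex domains. We give a short, self-contained proof of these results, based on one integration by parts along rays. Their estimate for the shape of a maximiser is obtained with the same constant. Their estimate for a minimiser does not follow from their argument; we prove its corrected form, and also a bound which is polynomial in $1-q$.
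\end{abstract}

\maketitle

\section{Introduction}\label{sintro}

This note is concerned with the optimisation of the shape functional
\[
F_q(\O)=\frac{\lambda(\O)T^q(\O)}{|\O|^{(dq+2q-2)/d}}\,,\qquad q>0\,,
\]
in the class $\K_d$ of non-empty, open, bounded, convex subsets of $\R^d$. The principal Dirichlet eigenvalue and the torsional rigidity are
\be\label{var}
\lambda(\O)=\min_u\frac{\int_\O|\nabla u|^2\,dx}{\int_\O u^2\,dx}\,,\qquad
T(\O)=\max_u\frac{\big(\int_\O u\,dx\big)^2}{\int_\O|\nabla u|^2\,dx}\,,
\ee
where $u$ runs through $H^1_0(\O)\setminus\{0\}$. Both are monotone under inclusion, and
\be\label{scaling}
\lambda(t\O)=t^{-2}\lambda(\O)\,,\qquad T(t\O)=t^{d+2}T(\O)\,,\qquad t>0\,.
\ee
Thus $F_q$ is invariant under dilations. It is constant on $\K_1$, so we take $d\ge2$.

We write $r(\O)$ for the inradius of $\O$, $\O^*$ for a ball with the same measure, and $R(\O)$ for the radius of $\O^*$. The unit ball $B_1$ has measure $\omega_d$, and
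\[
\lambda(B_1)=j^2\,,\qquad T(B_1)=\frac{\omega_d}{d(d+2)}\,,
\]
where $j=j_{(d-2)/2}$ is the first positive zero of the Bessel function $J_{(d-2)/2}$.

The main theorems of van den Berg, Buttazzo and Pratelli~\cite[Theorems 4.3 and 4.4]{bbp} give an optimal set in $\K_d$ for each $q\ne1$, with an explicit estimate of its shape. For $q=1$ they find the extreme values on thin convex domains~\cite[Proposition 5.2]{bbp}. Their existence proof quotes the Hersch--Protter inequality, two estimates involving the maximum of the torsion function (one of them from~\cite{dgg}), and continuity theorems for $\lambda$ and $T$. Their proof for thin domains has eight steps, and uses rearrangements and the Brunn--Minkowski inequality.

The shortest earlier treatment that we know is due to Briani, Buttazzo and Prinari~\cite{brbp}, and covers the $p$-Laplacian. They bound $T$ from below by means of the gauge function, the coarea formula and the divergence theorem (compare~\cite{bm}), and quote the Hersch--Protter inequality and the continuity theorems. For thin domains they combine rearrangements with a theorem of Borell~\cite{bor}, without characterising equality. The sharp bounds for $F_1$ on all of $\K_d$, conjectured in~\cite{bbp}, have recently been proved by finer arguments; see~\cite{deng,zz,adgs} and the account in~\cite{zz}.

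Here a single elementary lemma on concave functions gives the bound for the diameter, the lower bound for $T$, and the result for thin domains with its equality cases. We use no property of the torsion function or of the eigenfunction, and no rearrangement. Apart from basic facts on convex and Sobolev functions, the proofs in Sections~\ref{spreli}--\ref{sthin} quote only Blaschke's selection theorem. The plan of the existence proof, comparison with a ball followed by compactness, remains that of~\cite{bbp}.

One assertion of~\cite{bbp} is not recovered in full. For $q<1$ the argument given there bounds $r(\O)/\diam(\O^*)$, but the conclusion is stated for $r(\O)/\diam(\O)$. We prove the first bound with the stated constant, and the second with a corrected one. In Section~\ref{sconc} we show that comparison with a ball cannot give the statement as printed. We then prove it by another method in part of the range of $q$, and leave the rest open. All references to~\cite{bbp} are to the arXiv version.

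\section{Preliminaries}\label{spreli}

\begin{defi}\label{defcone}
Let $A\in\K_n$ and $P\in\overline A$. The \emph{cone function} on $A$ with vertex $P$ is
\[
x\mapsto1-\inf\big\{t>0\ :\ x-P\in t(A-P)\big\}\,.
\]
\end{defi}

This function is concave, hence continuous, in $A$. Along each ray from $P$ which meets $A$, it decreases linearly from $1$ at $P$ to $0$ at the point where the ray leaves $A$.

The inequality in the next lemma is essentially a case of Borell's theorem~\cite{bor}; see~\cite[Section 4]{brbp}. We prove it by integrating the tangent line inequality. This device appears in Fradelizi's work on log-concave functions~\cite{fra}, and is applied to the square root of the torsion function in~\cite{zz,adgs}.

\begin{lemm}\label{key}
Let $n\ge1$, $A\in\K_n$, and let $h:A\to\,]0,\infty[$ be concave, with supremum $M$. Then for every $p\ge1$
\be\label{moment}
(n+p)\int_Ah^p\,dx\ge pM\int_Ah^{p-1}\,dx\,,
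\ee
with equality if and only if $h/M$ is a cone function.
\end{lemm}

\begin{proof}
Note that $M<\infty$, since $h$ lies below an affine function. Choose $x_k\in A$ with $h(x_k)\to M$ and $x_k\to P\in\overline A$, and take $P$ as the origin. If $x\in A$ and $0<t<1$, then $tx\in A$ and
\be\label{ray}
h(tx)=\lim_{k\to\infty}h\big(tx+(1-t)x_k\big)\ge th(x)+(1-t)M\,.
\ee
Let $\xi$ be a unit vector whose ray meets $A$, say in $\{s\xi:0<s<\rho\}$, and put $g(s)=h(s\xi)$. This function is bounded and locally Lipschitz. Differentiating~\eqref{ray} at $t=1$ we find
\[
g-sg'-M\ge0\qquad\hbox{a.e. in }]0,\rho[\,,
\]
and in particular $g$ is non-increasing. Integration of $(s^ng^p)'$ over $]0,\rho[$ gives
\be\label{identity}
\int_0^\rho\big((n+p)g^p-pMg^{p-1}\big)s^{n-1}\,ds
=\rho^ng(\rho-)^p+p\int_0^\rho(g-sg'-M)\,g^{p-1}s^{n-1}\,ds\,.
\ee
Both terms on the right are non-negative, and integration in $\xi$ yields~\eqref{moment}.

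Since $g-sg'-M=s^2\big((M-g)/s\big)'$, the right-hand side of~\eqref{identity} vanishes exactly when $g(s)=M(1-s/\rho)$. So equality in~\eqref{moment} forces $h/M$ to agree with the cone function with vertex $P$ almost everywhere, and by continuity everywhere. Conversely, for a cone function both sides of~\eqref{identity} vanish on every ray from the vertex.
\end{proof}

We now prove the three known estimates on which the existence theorems rest. The second is the inequality of Hersch~\cite{her} and Protter~\cite{pro}; the idea of deriving it from the superharmonicity of the distance function is Kajikiya's~\cite{kaj}. The upper bound in the third is P\'olya's, with its usual proof (see~\cite{ps}).

\begin{prop}\label{three}
If $\O\in\K_d$ and $r=r(\O)$, then
\begin{gather}
|\O|\ge\frac{\omega_{d-1}}d\,r^{d-1}\diam(\O)\,,\label{vol}\\
\lambda(\O)\ge\frac{\pi^2}{4r^2}\,,\label{hp}\\
\frac2{d(d+2)}\le F_1(\O)\le1\,.\label{f1}
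\end{gather}
\end{prop}

\begin{proof}
Take two points of $\O$ at distance $\ell>0$, and project $\O$ orthogonally along the line through them onto a set $A\in\K_{d-1}$. This set contains a $(d-1)$-dimensional ball of radius $r$. The length of the chord of $\O$ over $y\in A$ is a concave function of $y$, with integral $|\O|$ and supremum at least $\ell$. Lemma~\ref{key} with $p=1$ gives $d|\O|\ge\ell\,\omega_{d-1}r^{d-1}$, whence~\eqref{vol}.

Let $\delta(x)$ be the distance from $x\in\O$ to $\partial\O$. Then $\delta\in H^1_0(\O)$, $\max\delta=r$, and $|\nabla\delta|=1$ a.e. As the infimum of the distances to the supporting hyperplanes, $\delta$ is concave. Hence, by mollification, $\int_\O\nabla\delta\cdot\nabla\psi\,dx\ge0$ for every Lipschitz $\psi\ge0$ with compact support in $\O$. Put $k=\pi/(2r)$ and $\phi=k\cot(k\delta)\ge0$, so that $\nabla\phi=-(k^2+\phi^2)\nabla\delta$. For $u\in C^\infty_c(\O)$ the choice $\psi=\phi u^2$ gives
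\[
0\le\int_\O\big(2\phi u\,\nabla u\cdot\nabla\delta-\phi^2u^2-k^2u^2\big)\,dx\le\int_\O\big(|\nabla u|^2-k^2u^2\big)\,dx\,,
\]
which proves~\eqref{hp}.

Next we use $\delta$ as a test function for $T$, and apply Lemma~\ref{key} to $h=\delta$ with $p=1$:
\[
T(\O)\ge\frac1{|\O|}\Big(\int_\O\delta\,dx\Big)^2\ge\frac{r^2|\O|}{(d+1)^2}\,.
\]
By~\eqref{hp} we get $F_1(\O)\ge\pi^2/(4(d+1)^2)$. This exceeds $2/(d(d+2))$, because $\pi^2>9$ and $9d(d+2)\ge8(d+1)^2$ for $d\ge2$. Finally, $F_1(\O)\le1$ follows from~\eqref{var} and $(\int_\O u\,dx)^2\le|\O|\int_\O u^2\,dx$.
\end{proof}

\section{Convex domains}\label{sconv}

The first statement below is Theorem 4.3 of~\cite{bbp}. The second is Theorem 4.4 of~\cite{bbp}, corrected as described in the Introduction.

\begin{theo}\label{tmax}
If $q>1$, then $F_q$ attains its maximum on $\K_d$, and every maximiser $\O$ satisfies
\be\label{emax}
\frac{r(\O)}{\diam(\O)}\ge\frac{\omega_{d-1}\pi^d}{d\omega_d2^d}\,\big(d(d+2)\big)^{dq/(2(1-q))}\,j^{d/(q-1)}\,.
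\ee
\end{theo}

\begin{theo}\label{tmin}
If $0<q<1$, then $F_q$ attains its minimum on $\K_d$, and every minimiser $\O$ satisfies
\be\label{emin}
\frac{r(\O)}{\diam(\O^*)}\ge c_q\,,\qquad\frac{r(\O)}{\diam(\O)}\ge\frac{\omega_{d-1}}{d\omega_d}\,(2c_q)^d\,,
\ee
where $c_q=\pi\,2^{(5q-4)/(2(1-q))}\,j^{1/(q-1)}$.
\end{theo}

\begin{proof}[Proof of Theorems~\ref{tmax} and~\ref{tmin}]
Put $\theta=q/(1-q)$. Both problems consist in minimising
\[
G(\O)=\omega_d^{-2/d}F_q(\O)^{1/(1-q)}=\lambda(\O)R(\O)^2F_1(\O)^\theta\,.
\]
Let $\kappa=1$ if $q>1$, and $\kappa=2/(d(d+2))$ if $q<1$. In either case $F_1^\theta\ge\kappa^\theta$ by~\eqref{f1}. If $G(\O)\le G(B_1)$, then by~\eqref{hp}
\[
\frac{\pi^2R(\O)^2}{4r(\O)^2}\,\kappa^\theta\le G(\O)\le j^2\Big(\frac{j^2}{d(d+2)}\Big)^\theta\,.
\]
Rearranging this, and then using~\eqref{vol} with $|\O|=\omega_dR(\O)^d$, we obtain
\be\label{apriori}
\frac{r(\O)}{R(\O)}\ge\eta:=\frac\pi2\,\big(\kappa d(d+2)\big)^{\theta/2}j^{1/(q-1)}\,,\qquad
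\frac{r(\O)}{\diam(\O)}\ge\frac{\omega_{d-1}}{d\omega_d}\,\eta^d\,.
\ee
For $q>1$ the second inequality is~\eqref{emax}. For $q<1$ we have $\eta=2c_q$, and~\eqref{apriori} is~\eqref{emin}.

It remains to prove existence. Take a minimising sequence with $G(\O_n)\le G(B_1)$, translated and dilated so that $B_1\subset\O_n$ and $r(\O_n)=1$. By~\eqref{apriori} it is uniformly bounded. Blaschke's theorem~\cite[Theorem 1.8.7]{sch} states that a uniformly bounded sequence of non-empty compact convex sets has a subsequence converging to a compact convex set in the Hausdorff distance. So we may assume that the Hausdorff distance $\eps_n$ between $\overline{\O_n}$ and $\overline\O$ tends to $0$, for some $\O\in\K_d$ containing $B_1$. As both sets are convex and contain $B_1$,
\[
(1+\eps_n)^{-1}\O\subset\O_n\subset(1+\eps_n)\O\,.
\]
Monotonicity and~\eqref{scaling} now give $G(\O_n)\to G(\O)$, so $\O$ is optimal.
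\end{proof}

\section{Thin domains}\label{sthin}

A thin convex domain over a base $A\in\K_{d-1}$ has thickness $\eps h$, where $h$ is concave with $\sup h=1$ and $\eps$ is small. As explained in~\cite[Section 5]{bbp}, the limit of $F_1$ as $\eps\to0$ is $\pi^2/12$ times the quotient in the following statement, which is Proposition 5.2 of~\cite{bbp}.

\begin{prop}\label{pthin}
If $A\in\K_{d-1}$ and $h:A\to[0,1]$ is concave with $\sup h=1$, then
\[
\frac6{(d+1)(d+2)}\le\frac{\int_Ah^3\,dx}{\int_Ah\,dx}\le1\,.
\]
Equality holds on the left exactly for the cone functions, and on the right exactly for $h\equiv1$.
\end{prop}

\begin{proof}
Since $A$ is open and $h\not\equiv0$, concavity gives $h>0$ in $A$. Hence $h^3\le h$, with equality only where $h=1$. Lemma~\ref{key} with $n=d-1$, first for $p=3$ and then for $p=2$, gives
\[
\int_Ah^3\,dx\ge\frac3{d+2}\int_Ah^2\,dx\ge\frac3{d+2}\cdot\frac2{d+1}\int_Ah\,dx\,,
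\]
and each step is an equality if and only if $h$ is a cone function.
\end{proof}

In~\cite{bbp} the vertex of a cone function is required to lie inside $A$. Boundary vertices must be admitted as well: $h(x)=1-x$ on $]0,1[$ gives equality on the left for $d=2$.

\section{Further remarks and open questions}\label{sconc}

The proofs above do not depend on this section. Let $0<q<1$. The estimate printed in~\cite[Theorem 4.4]{bbp} for a minimiser is
\be\label{printed}
\frac{r(\O)}{\diam(\O)}\ge c_q=\frac\pi{4j}\Big(\frac{\sqrt2}j\Big)^\theta\,,\qquad\theta=\frac q{1-q}\,.
\ee
It is deduced there from an upper bound for $|\O|/r(\O)^d$ and the isodiametric inequality $\diam(\O^*)\le\diam(\O)$, which goes in the wrong direction for this purpose.

The only property of $\O$ used in that argument is $F_q(\O)\le F_q(B_1)$, and this does not imply~\eqref{printed}. To see why, let $d=2$, and let $\Delta_L$ be the isosceles triangle with height $1$ and base $L$. As $L\to\infty$, $\lambda(\Delta_L)$ stays bounded, $R(\Delta_L)^2=L/(2\pi)$, and $F_1(\Delta_L)\to\pi^2/24$ by~\cite{bfnt}. Take $L=1.73^\theta$ and let $q\uparrow1$. Since $j=2.4048\dots$,
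\[
\limsup G(\Delta_L)^{1/\theta}\le1.73\,\frac{\pi^2}{24}<0.72<\frac{j^2}8=\lim G(B_1)^{1/\theta}\,.
\]
Thus $F_q(\Delta_L)<F_q(B_1)$ for $q$ close to $1$. However, $r(\Delta_L)/\diam(\Delta_L)\le1.73^{-\theta}$, and this is eventually smaller than $c_q$ because $j/\sqrt2<1.71$.

One can do better by comparing a minimiser with a compressed copy of itself. We estimate the eigenvalue of the copy by inscribing a cylinder, a standard device used for instance in~\cite[Section 5.1]{adgs}.

\begin{prop}\label{ppoly}
If $0<q<1$, then every minimiser $\O$ of $F_q$ on $\K_d$ satisfies
\be\label{poly}
\frac{r(\O)}{\diam(\O)}\ge\frac12\Big(\frac{1-q}{ed}\Big)^{3/2}\,.
\ee
\end{prop}

\begin{proof}
Take two points of $\O$ at distance $\ell>0$, and choose coordinates $(y,z)\in\R^{d-1}\times\R$ in which they are $(0,0)$ and $(0,\ell)$. Let $\O'$ be the image of $\O$ under $(y,z)\mapsto(y,sz)$, where $s=e^{-3/2}$. A change of variables in~\eqref{var} gives $T(\O')\le sT(\O)$, and clearly $|\O'|=s|\O|$.

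By Fubini's theorem, the non-empty sections $\Sigma_z=\{y:(y,z)\in\O\}$ satisfy $\inf_z\lambda(\Sigma_z)\le\lambda(\O)$. By convexity, $\O$ contains a translate of $(1-t)\Sigma_z\times\,]0,t\ell[$ for every $0<t<1$. Separating variables in the compressed cylinder and taking the infimum in $z$, we get
\[
\lambda(\O')\le\lambda(\O)\Big(\frac1{(1-t)^2}+\frac{\beta^3}{t^2}\Big)\,,\qquad\hbox{where }\beta^3=\frac{\pi^2}{s^2\ell^2\lambda(\O)}\,.
\]
For $t=\beta/(1+\beta)$ the bracket equals $(1+\beta)^3$. Minimality then gives
\[
1\le\frac{F_q(\O')}{F_q(\O)}\le(1+\beta)^3s^{2(1-q)/d}\le e^{3\beta-3(1-q)/d}\,,
\]
so that $\beta\ge(1-q)/d$. On the other hand $\beta^3\le4e^3r(\O)^2/\ell^2$ by~\eqref{hp}. Letting $\ell\to\diam(\O)$ we obtain~\eqref{poly}.
\end{proof}

As $q\uparrow1$ the bound~\eqref{poly} decays like a power of $1-q$, whereas $c_q$ decays exponentially in $m=1/(1-q)$. More precisely, \eqref{poly} implies~\eqref{printed} whenever
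\be\label{range}
(j^2/2)^m\ge\pi^2(edm/2)^3\,.
\ee
This yields~\eqref{printed} in the first two of the following cases.
\begin{itemize}
\item \emph{$q\ge12/13$, in every dimension.} Rayleigh's bound $j^4>2d^2(d+2)$ (see~\cite[Section 15.51]{wat}) gives $j^2/2>\sqrt2\,d$. The quotient of $(\sqrt2\,d)^m$ by the right-hand side of~\eqref{range} exceeds $1.7$ for $d=2$, $m=13$, and it increases with $d\ge2$ and with $m\ge13$.
\item \emph{Any fixed $q>1/3$, in all sufficiently large dimensions.} Here $2m>3$, and $j>(d-2)/2$.
\item \emph{$q\le2/(d+2)$, with a ball as the minimiser.} The ball is optimal by the Kohler-Jobin inequality (see~\cite[Proposition 3.1]{bbp}), and for a ball~\eqref{printed} is the first inequality in~\eqref{emin}.
\end{itemize}

\medskip

{\bf Problem.} Decide whether the minimisers satisfy~\eqref{printed} for the remaining pairs $(d,q)$, all of which have $2/(d+2)<q<12/13$. We have neither a proof nor a counterexample.

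\end{document}
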